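\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{A comparison approach to Hamilton-Jacobi equations with a sign-changing discount}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the Hamilton-Jacobi equation
\[H(x,Du)+\lambda(x)u=c\]
on a closed connected manifold, with $H$ continuous, convex and coercive in the gradient, and $\lambda$ a continuous function taking both signs. Ni and Wang found the extremal solutions of this equation and showed how they govern the large time behavior of the Cauchy problem. We give a short proof of their theorems, based on the comparison principle and one explicit subsolution. The proof does not need their assumptions of strict convexity and superlinearity, and it gives exponential convergence above the critical value.
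\end{abstract}

\tableofcontents

\section{Introduction and main results}

When a Hamiltonian is not monotone in the unknown function, the stationary Hamilton-Jacobi equation may have many viscosity solutions, and the fate of the evolution depends on the initial data. A basic model is the discounted equation with a sign-changing discount. Jin, Yan and Zhao \cite{JYZ} determined when it is solvable for Tonelli Hamiltonians. Ni and Wang \cite{NW} treated continuous Hamiltonians, and described the extremal solutions and the large time behavior by means of the implicit Lax-Oleinik semigroups of \cite{NWY}. Their description has since been used to identify basins of attraction \cite{JYZ2} and to study vanishing discount limits \cite{NYZ}. Both works quote it from \cite{NW}. Our purpose is to prove the three theorems of \cite{NW} in an elementary way.

The stationary equation is
\begin{equation}\tag{E$_c$}\label{E}
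H(x,Du)+\lambda(x)u=c,\quad x\in M.
\end{equation}
Here $M$ is a smooth connected compact Riemannian manifold without boundary, and solutions and subsolutions are meant in the viscosity sense. Our only hypotheses on $H:T^*M\to\R$ and $\lambda:M\to\R$ are the following.
\begin{itemize}
\item[\textbf{(C):}] $H$ and $\lambda$ are continuous;
\item[\textbf{(CON):}] each function $p\mapsto H(x,p)$ is convex;
\item[\textbf{(CER):}] $H(x,p)\to+\infty$ as $\|p\|_x\to+\infty$;
\item[\textbf{($\pm$):}] $\lambda(x_1)>0>\lambda(x_2)$ for some $x_1,x_2\in M$.
\end{itemize}
Put $\lambda_0:=\|\lambda\|_\infty$. As in \cite{JYZ,NW}, the critical value is
\[c_0:=\inf_{u\in C^\infty(M)}\max_{x\in M}\big\{H(x,Du)+\lambda(x)u\big\}.\]
It is finite: $\lambda$ vanishes somewhere, so $\min H\le c_0\le\max_xH(x,0)$.

We call $v$ a \emph{forward weak KAM solution} of \eqref{E} if $w=-v$ solves the reflected equation
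\begin{equation}\label{R}
H(x,-Dw)-\lambda(x)w=c,\quad x\in M.
\end{equation}
This is equivalent to the definition by calibrated curves \cite[Proposition D.4]{NWY}. The equivalence serves only to match the terminology of \cite{NW}.

\begin{theorem}\label{th1}
For $c\ge c_0$, equation \eqref{E} has a maximal solution $u_{\max}$, a minimal solution $u_{\min}$ and a minimal forward weak KAM solution $u^+_{\min}$. Moreover, $u_{\max}$ is the largest subsolution of \eqref{E}, and $u^+_{\min}$ is the smallest one.
\end{theorem}

The other two theorems concern the Cauchy problem
\begin{equation}\tag{CP}\label{CP}
\left\{
\begin{aligned}
&\partial_tu+H(x,Du)+\lambda(x)u=c&&\text{in }M\times(0,+\infty),\\
&u(\cdot,0)=\varphi\in C(M).
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{th2}
Suppose that $c\ge c_0$ and that $u$ solves \eqref{CP}. As $t\to+\infty$,
\begin{itemize}
\item[(1)] $u(\cdot,t)\to u_{\max}$ uniformly, provided that $\varphi\ge u_{\max}$;
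\item[(2)] $u(\cdot,t)\to-\infty$ uniformly, provided that $\varphi(x_0)<u^+_{\min}(x_0)$ for some $x_0\in M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th3}
Suppose that $c>c_0$ and that $u$ solves \eqref{CP} with $\varphi>u^+_{\min}$ on $M$. Then there are $C,\kappa>0$ such that
\[\|u(\cdot,t)-u_{\max}\|_\infty\le Ce^{-\kappa t},\quad t\ge0.\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1, 2 and 3 of \cite{NW}. There the last two are proved for strictly convex superlinear $H$, and without a rate. It is noted in \cite{NYZ} that the convergence in Theorem \ref{th3} does not require strict convexity when $\varphi\le u_{\max}$. For smooth Tonelli data, exponential convergence is proved in \cite{JYZ2}, with the sharp rate expressed through Mather measures. Related stability criteria can be found in \cite{RWY,NY}.
\end{remark}

All the asymptotic statements come from one observation (Lemma \ref{key}). If $u$ is any subsolution of the evolution equation and $v$ is a strict stationary subsolution, then for small $\kappa>0$ the function
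\[(1-e^{-\kappa t})\,u+e^{-\kappa t}\,v\]
is again a subsolution. Hence the solution issued from $v$ catches up with $u$, however high $u$ starts. This gives both bounds in Theorem \ref{th3}. Raising $c$ slightly gives Theorem \ref{th2}(1), and reversing time gives Theorem \ref{th2}(2). The variational formula, the theorem on half limits and the equi-Lipschitz estimate via the Erdmann condition, on which \cite{NW} relies, are not needed.

Several ingredients have earlier sources. Convex combinations with a strict subsolution are a classical device \cite{Ish}, and \cite{NW} uses them with a constant weight. The exponential weight is a continuous-time version of the usual argument for monotone concave operators, which goes back to Krasnosel'ski\u{\i} \cite{Kra}. Lemma \ref{est} condenses the Gronwall estimates of \cite{NW}. We also keep from \cite{NW} the construction of $u_{\min}$ from $u^+_{\min}$ and the outline of the proof of Theorem \ref{th2}(2), where time reversal replaces their inequality $T_t^+T_t^-\varphi\le\varphi$.

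Section \ref{pre} lists the standard facts that we use, and Section \ref{sub} contains the estimates on subsolutions. We prove Theorem \ref{th1} in Section \ref{str}, and Theorems \ref{th2} and \ref{th3} in Section \ref{ltb}.

\section{Preliminaries}\label{pre}

Write $F[u]:=H(x,Du)+\lambda(x)u$. By (CON), for locally Lipschitz $u,v$ and a weight $\theta\in[0,1]$ independent of $x$,
\begin{equation}\label{cvx}
F[(1-\theta)u+\theta v]\le(1-\theta)F[u]+\theta F[v]\quad\text{a.e.}
\end{equation}
For $c\in\R$, let
\[\cS_c:=\{v\in\mathrm{Lip}(M):\ F[v]\le c\ \text{a.e.}\}.\]
A \emph{$c$-subsolution} is a locally Lipschitz function $u$ on $M\times[0,\tau]$ or on $M\times[0,+\infty)$ such that $\partial_tu+F[u]\le c$ a.e. Thus $\cS_c$ consists of the $c$-subsolutions that do not depend on time. Since $H$ is convex in $p$, these a.e.\ inequalities are equivalent to the viscosity ones \cite[Chapter II]{BCD}.

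We take the next two propositions from the basic theory of viscosity solutions. Neither involves the sign of $\lambda$ or the limit $t\to+\infty$.

\begin{proposition}[{\cite[Chapter II]{BCD}}]\label{basic}
The set $\cS_c$ coincides with the set of continuous viscosity subsolutions of \eqref{E}, and it is closed in $C(M)$.
\end{proposition}

\begin{proposition}[{\cite[Sections 2, 3 and Appendix]{IWWY}}]\label{wp}
For each $\varphi\in C(M)$, problem \eqref{CP} has a unique continuous solution $(x,t)\mapsto T^c_t\varphi(x)$. Furthermore:
\begin{itemize}
\item[(1)] $(T^c_t)_{t\ge0}$ is a semigroup of continuous order-preserving maps of $C(M)$;
\item[(2)] if $\varphi$ is Lipschitz, the solution is locally Lipschitz on $M\times[0,+\infty)$, and so is a $c$-subsolution;
\item[(3)] (comparison) every $c$-subsolution $z$ with $z(\cdot,0)\le\varphi$ satisfies $z(\cdot,t)\le T^c_t\varphi$.
\end{itemize}
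\end{proposition}

We abbreviate $T^c_t$ to $T_t$. By uniqueness, the solutions of \eqref{E} are the common fixed points of the maps $T_t$.

The data $H(x,-p)$ and $-\lambda(x)$ of \eqref{R} satisfy our four hypotheses, so whatever we prove for \eqref{E} also holds for \eqref{R}. We mark the objects attached to \eqref{R} with a bar. Since $\bar F[-v]=F[v]$, we have
\begin{equation}\label{sym}
\bar c_0=c_0,\qquad \bar{\cS}_c=-\cS_c.
\end{equation}

\section{Estimates on subsolutions}\label{sub}

Fix $c\in\R$. There are $\delta,K>0$ such that
\begin{equation}\label{lin}
H(x,p)-c\ge\delta\|p\|_x-K\quad\text{on }T^*M.
\end{equation}
Indeed, for each point of $M$ there are a neighborhood and a radius $r>0$ such that $H(x,p)\ge H(x,0)+1$ whenever $x$ is in the neighborhood and $\|p\|_x=r$. By convexity, $H(x,p)\ge H(x,0)+\|p\|_x/r$ for these $x$ and for $\|p\|_x\ge r$. Now \eqref{lin} follows from the compactness of $M$. Fix also a number $\mu>\mathrm{diam}(M)/\delta$.

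\begin{lemma}\label{est}
Let $u$ be a $c$-subsolution on $M\times[0,+\infty)$. For all $x,y\in M$,
\begin{align}
&\partial_tu(x,t)+\lambda(x)u(x,t)\le K&&\text{for a.e. }t\ge0,\label{ode}\\
&\arsinh u(y,t+\mu)\le\arsinh u(x,t)+(K+\lambda_0)\mu&&\text{for all }t\ge0.\label{har}
\end{align}
In particular, $u$ is bounded above.
\end{lemma}

\begin{proof}
By \eqref{lin}, at almost every point $u$ is differentiable and satisfies $\partial_tu+\delta\|Du\|_x+\lambda u\le K$. Let $\gamma$ be a smooth curve with speed less than $\delta$, and put $f(s):=u(\gamma(s),s)$. We claim that
\begin{equation}\label{curve}
f'(s)+\lambda(\gamma(s))f(s)\le K\quad\text{for a.e. }s.
\end{equation}
It suffices to treat a compact piece of $\gamma$ inside a chart. For small $h$, the translate $\gamma+h$ still has speed less than $\delta$. By Fubini's theorem and the chain rule, \eqref{curve} holds along $\gamma+h$ for almost every such $h$. Integrating over an arbitrary subinterval and letting $h\to0$ proves the claim.

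A constant curve gives \eqref{ode}. For \eqref{har}, let $\gamma:[t,t+\mu]\to M$ be a minimizing geodesic from $x$ to $y$, and integrate
\[(\arsinh f)'\le\frac{K+\lambda_0|f|}{\sqrt{1+f^2}}\le K+\lambda_0.\]

Finally, since $\lambda(x_1)>0$, inequality \eqref{ode} gives $u(x_1,t)\le\max\{u(x_1,0),K/\lambda(x_1)\}$ for all $t$. Then \eqref{har} with $x=x_1$ bounds $u$ from above for $t\ge\mu$. On $M\times[0,\mu]$ it is bounded by continuity.
\end{proof}

\begin{proposition}\label{cpt}
For $c\ge c_0$, the set $\cS_c$ is nonempty and compact in $C(M)$, and it has a largest element $U_c$ and a smallest element $V_c$. Moreover, $U_{c'}\to U_c$ uniformly as $c'\downarrow c$.
\end{proposition}

\begin{proof}
Let $v\in\cS_c$. By \eqref{ode}, $v(x_1)\le K/\lambda(x_1)$ and $v(x_2)\ge K/\lambda(x_2)$. By \eqref{har}, the oscillation of $\arsinh v$ is at most $(K+\lambda_0)\mu$. Hence $\cS_c$ is uniformly bounded, and then equi-Lipschitz by \eqref{lin}. Being closed, it is compact. The sets $\cS_c$ increase with $c$, and
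\begin{equation}\label{cap}
\cS_c=\bigcap_{c'>c}\cS_{c'}.
\end{equation}
They are nonempty for $c>c_0$ by the definition of $c_0$, and therefore also for $c=c_0$.

If $v,w\in\cS_c$, then $\max\{v,w\}$ and $\min\{v,w\}$ belong to $\cS_c$. Indeed, at almost every point each of them has the same value and gradient as one of $v,w$. So a maximizer of $v\mapsto\int_Mv$ on $\cS_c$ is the largest element, and a minimizer is the smallest.

As $c'\downarrow c$, the functions $U_{c'}\ge U_c$ stay in the compact set $\cS_{c+1}$. Every cluster point lies in $\cS_c$ by \eqref{cap}, and so equals $U_c$.
\end{proof}

\section{Structure of the solution set}\label{str}

Let $c\ge c_0$. We first note that
\begin{equation}\label{inv}
v\in\cS_c\quad\Longrightarrow\quad t\mapsto T_tv\ \text{ is nondecreasing and stays in }\cS_c.
\end{equation}
Indeed, $T_sv\ge v$ by comparison, so $T_{t+s}v\ge T_tv$. The time derivative is thus nonnegative, and the equation gives $T_tv\in\cS_c$ for almost every $t$. Since $\cS_c$ is closed, this holds for every $t$.

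\subsection{The maximal solution}

By \eqref{inv}, $U_c\le T_tU_c\le U_c$. Hence $U_c$ is a solution, and it is maximal because all solutions lie in $\cS_c$. For the same reason, the largest element of $\bar{\cS}_c$ is the maximal solution of \eqref{R}. By \eqref{sym}, this element is $-V_c$. Therefore
\begin{equation}\label{id}
u_{\max}=U_c,\qquad u^+_{\min}=V_c=-\bar U_c.
\end{equation}

\subsection{The minimal solution}

By \eqref{inv} and the compactness of $\cS_c$, the functions $T_tV_c$ converge uniformly as $t\to+\infty$. Call the limit $u_{\min}$. By continuity it is fixed by every $T_s$, so it is a solution. Any solution $w$ satisfies $w\ge V_c$, hence $w=T_tw\ge T_tV_c$ for all $t$, and so $w\ge u_{\min}$. This proves Theorem \ref{th1}.\qed

\section{Large time behavior}\label{ltb}

The following lemma compares two functions whose initial values need not be ordered.

\begin{lemma}\label{key}
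Let $b\le c$, let $v\in\cS_b$, and let $u$ be a $c$-subsolution on $M\times[0,+\infty)$. Choose $A>0$ with $u-v\le A$, as Lemma \ref{est} allows. Then
\[u(\cdot,t)\le T^c_tv+Ae^{-(c-b)t/A},\quad t\ge0.\]
\end{lemma}

\begin{proof}
Put $\kappa:=(c-b)/A$, $\theta(t):=e^{-\kappa t}$ and $z:=(1-\theta)u+\theta v$. By \eqref{cvx}, almost everywhere,
\begin{align*}
\partial_tz+F[z]&\le(1-\theta)\big(\partial_tu+F[u]\big)+\theta F[v]+\kappa\theta(u-v)\\
&\le(1-\theta)c+\theta b+\theta(c-b)=c.
\end{align*}
Since $z(\cdot,0)=v$, comparison gives $T^c_tv\ge z=u-\theta(u-v)\ge u-A\theta$.
\end{proof}

\begin{corollary}\label{up}
Let $c\ge c_0$ and $\varphi\in C(M)$. There is $A>0$ such that
\begin{equation}\label{up1}
T_t\varphi\le U_{c'}+Ae^{-(c'-c_0)t/A}\quad\text{for all }c'\ge c,\ t\ge0.
\end{equation}
Consequently,
\begin{equation}\label{up2}
\limsup_{t\to+\infty}\ \max_M\,(T_t\varphi-U_c)\le0.
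\end{equation}
\end{corollary}

\begin{proof}
Let $u$ be the solution of \eqref{CP} with the constant initial value $\max\varphi$. Then $T_t\varphi\le u(\cdot,t)$, and $u$ is a $c'$-subsolution for every $c'\ge c$. Apply Lemma \ref{key} with $c'$ in place of $c$, with $b=c_0$ and with $v=U_{c_0}$. Since $T^{c'}_tU_{c_0}\le T^{c'}_tU_{c'}=U_{c'}$, we obtain \eqref{up1}. For \eqref{up2}, fix $c'>c$ and let $t\to+\infty$. Then let $c'\downarrow c$ and use Proposition \ref{cpt}.
\end{proof}

\subsection{Above the maximal solution}

If $\varphi\ge U_c$, then $T_t\varphi\ge T_tU_c=U_c$ for all $t$. Together with \eqref{up2}, this proves Theorem \ref{th2}(1).\qed

\subsection{Below the minimal forward solution}

Suppose that $\varphi(x_0)<V_c(x_0)$. Since $T_t$ preserves order, we may increase $\varphi$ slightly and assume that it is Lipschitz. Put $u(\cdot,t):=T_t\varphi$.

We claim that $\min_Mu(\cdot,t)\to-\infty$. If not, there are $R\in\R$ and $t_n\to+\infty$ with $u(\cdot,t_n)\ge-R$. Define
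\[z_n(x,s):=-u(x,t_n-s),\quad(x,s)\in M\times[0,t_n].\]
The value of $\partial_sz_n+\bar F[z_n]$ at $(x,s)$ equals that of $\partial_tu+F[u]$ at $(x,t_n-s)$. Thus $z_n$ is a $c$-subsolution for the reflected data, and $z_n(\cdot,0)\le R$. By comparison,
\[-\varphi=z_n(\cdot,t_n)\le\bar T_{t_n}R.\]
Let $n\to\infty$ and apply \eqref{up2} to the reflected data. We get $-\varphi\le\bar U_c=-V_c$, which is false at $x_0$. The claim follows.

Now \eqref{har} gives
\[\arsinh\Big(\max_Mu(\cdot,t+\mu)\Big)\le\arsinh\Big(\min_Mu(\cdot,t)\Big)+(K+\lambda_0)\mu\longrightarrow-\infty.\]
This proves Theorem \ref{th2}(2).\qed

\subsection{Proof of Theorem \ref{th3}}

Let $c>c_0$ and $\varphi>V_c$. Since $M$ is compact, there is $\varepsilon\in(0,1)$ such that
\[v:=(1-\varepsilon)V_c+\varepsilon U_{c_0}\le\varphi.\]
By \eqref{cvx}, $v\in\cS_b$ with $b=c-\varepsilon(c-c_0)$. Apply Lemma \ref{key} to $v$ and the time-independent $c$-subsolution $U_c$, and apply \eqref{up1} with $c'=c$. We obtain $A',A>0$ such that, for all $t\ge0$,
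\[U_c-A'e^{-\varepsilon(c-c_0)t/A'}\le T_tv\le T_t\varphi\le U_c+Ae^{-(c-c_0)t/A}.\]
In view of \eqref{id}, this proves Theorem \ref{th3}.\qed

\begin{remark}
The existence of two solutions for $c>c_0$, proved in \cite{JYZ,NW}, also follows. The functions $U_{c_0}\pm(c-c_0)/\lambda_0$ lie in $\cS_c$, so $V_c<U_c$ on $M$. If $u_{\min}=u_{\max}$, then $T_\tau V_c>V_c$ for some $\tau$. By continuity, $T_\tau(V_c-\eta)\ge V_c$ for some $\eta>0$. By \eqref{inv}, the solution issued from $V_c-\eta$ then stays above $V_c$ for $t\ge\tau$, contrary to Theorem \ref{th2}(2).
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations}, Birkh\"auser, Boston, 1997.

\bibitem{Ish} H. Ishii, \emph{A simple, direct proof of uniqueness for solutions of the Hamilton-Jacobi equations of eikonal type}, Proc. Amer. Math. Soc. \textbf{100} (1987), 247--251.

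\bibitem{IWWY} H. Ishii, K. Wang, L. Wang and J. Yan, \emph{Hamilton-Jacobi equations with their Hamiltonians depending Lipschitz continuously on the unknown}, Comm. Partial Differential Equations \textbf{47} (2022), 417--452; arXiv:2108.11216.

\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, \emph{Nonlinear semigroup approach to Hamilton-Jacobi equations---a toy model}, arXiv:2202.06525.

\bibitem{JYZ2} L. Jin, J. Yan and K. Zhao, \emph{On the inhomogeneous discounted Hamilton-Jacobi equations}, arXiv:2605.05670.

\bibitem{Kra} M. A. Krasnosel'ski\u{\i}, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{NW} P. Ni and L. Wang, \emph{A nonlinear semigroup approach to Hamilton-Jacobi equations--revisited}, J. Differential Equations \textbf{403} (2024), 272--307; arXiv:2202.11315.

\bibitem{NWY} P. Ni, L. Wang and J. Yan, \emph{A representation formula of the viscosity solution of the contact Hamilton-Jacobi equation and its applications}, arXiv:2101.00446.

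\bibitem{NY} P. Ni and J. Yan, \emph{A PDE formulation of Lyapunov stability for contact-type Hamilton-Jacobi equations}, arXiv:2604.24329.

\bibitem{NYZ} P. Ni, J. Yan and M. Zavidovique, \emph{Selection of critical solutions in non-monotone vanishing discount problems}, arXiv:2609.24032.

\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, \emph{Lyapunov stability and uniqueness problems for Hamilton-Jacobi equations without monotonicity}, arXiv:2501.08556.

\end{thebibliography}

\end{document}
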